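\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=violet,linkcolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hilb}{Hilb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
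\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Alternating signs in the $K$-class of a matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every matroid of rank $r$ on $n$ elements has a class in the $K$-theory of $\Gr(r,n)$, whose Schubert coefficients are expected to alternate in sign.
We prove this, for all matroids and in all codimensions, for the partitions whose $r$-th part is at least $2r-2$.
In fixed rank, these are all but a proportion $O(1/n)$ of the relevant partitions.
For connected matroids we also show that these coefficients are log-concave in the last part of the partition.
The proof writes each coefficient as an intersection number and makes it positive by means of a Dilworth truncation.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a matroid of rank $r$ on $[n]=\{1,\ldots,n\}$, with rank function $\rk$ and base polytope $P(M)$.
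Speyer \cite{Spe09} and Fink and Speyer \cite{FS12} attached to $M$ a class $y(M)\in K(\Gr(r,n))$.
If $M$ is realized by a subspace $L\subseteq\CC^n$, then $y(M)$ is the class of the structure sheaf of the torus orbit closure of $L$.
For a partition $\lambda=(\lambda_1,\ldots,\lambda_r)$ with $n-r\ge\lambda_1\ge\cdots\ge\lambda_r\ge0$, let $X_\lambda\subseteq\Gr(r,n)$ be the corresponding Schubert variety of dimension $|\lambda|$.
Define integers $b_\lambda(M)$ by
$$
y(M)\;=\;\sum_\lambda\,(-1)^{\dim P(M)-|\lambda|}\;b_\lambda(M)\;[\OO_{X_\lambda}].
$$

Brion \cite{Bri02} proved that the $K$-class of a subvariety with rational singularities of a complex flag variety alternates in sign.
For products of projective spaces, this phenomenon does not depend on realizability.
Indeed, the cave polynomial of Cid-Ruiz, Matherne, and Shapiro \cite{CMS25}, which extends to all polymatroids the $K$-class of a multiplicity-free variety \cite{CCMM}, always has Brion's signs.
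This paper is about the corresponding statement for Grassmannians.

\begin{conjecture}[{cf.\ Speyer \cite{Spe09} and Berget -- Fink \cite[\S9]{BF22}}]
\label{conj}
We have $b_\lambda(M)\ge0$ for every matroid $M$ and every $\lambda$.
\end{conjecture}

Brion's theorem gives Conjecture~\ref{conj} when $M$ is realizable over $\CC$.
The top-dimensional case $|\lambda|=\dim P(M)$, which is \cite[Conjecture 9.13]{BF22}, was recently proved by Larson and Stapledon \cite{LS26}, building on the Hodge theory of Larson and Partida \cite{LP26}.
Li \cite{Li26} extended their result to flag matroids.
Below the top dimension, Berget and Fink \cite{BF24} proved the nonnegativity of the invariant $\omega(M)$, which is one linear function of $y(M)$; see also \cite{EFL25}.

The difficulty in lower dimensions is that the Todd class contributes with the wrong sign.
We isolate this contribution as follows.
Let $X$ be the permutohedral variety, whose fan is the braid fan in $\{t\in\RR^n\mid t_n=0\}$.
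Let $f$ be a nondecreasing integer function on the subsets of $[n]$ with $f(\varnothing)=0$.
The \emph{roots} of $f$ at $t$ are the $f([n])$ real numbers such that, for every $\theta\in\RR$, exactly $f(\{e\mid t_e\ge\theta\})$ of them are at least $\theta$.
Listed in decreasing order, they are piecewise linear functions of $t$, and so they define divisor classes on $X$.
Let $x_1,\ldots,x_r$ be the roots of $\rk$.
When $M$ is connected and $r\ge1$, the \emph{defect roots} $\nu_1,\ldots,\nu_{r-1}$ of $M$ are the roots of the function
$$
S\;\longmapsto\;\rk(S)-\comp(S),
$$
where $\comp(S)$ is the number of connected components of $M|S$.
We also use the unsigned Grothendieck polynomial
$$
G^+_\lambda(x)\;=\;\frac{\det\big(x_j^{\lambda_i+r-i}(1+x_j)^{i-1}\big)_{1\le i,j\le r}}{\prod_{i<j}(x_i-x_j)}\;=\;\sum_{\mu}g_{\lambda\mu}\,s_\mu(x),
$$
whose Schur coefficients $g_{\lambda\mu}$ are nonnegative \cite{Len00}.

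Our main results are collected in the following theorem.

\begin{headthm}
\label{thmA}
Let $M$ be a matroid of rank $r$ on $[n]$.
\begin{enumerate}[\rm(i)]
\item Conjecture~\ref{conj} holds for every $\lambda$ with $\lambda_r\ge2r-2$.
Dually, it holds for every $\lambda$ whose transpose satisfies $\lambda'_{n-r}\ge2(n-r)-2$.
\end{enumerate}
Suppose moreover that $M$ is connected and $r\ge2$.
\begin{enumerate}[\rm(i)]
\setcounter{enumi}{1}
\item For every $\lambda$, we have
$$
b_\lambda(M)\;=\;\int_X G^+_\lambda(x_1,\ldots,x_r)\,(1+\nu_1)\cdots(1+\nu_{r-1}).
$$
In particular, $b_\lambda(M)=0$ unless $0\le n-1-|\lambda|<\binom{r+1}{2}$.
\item If $\lambda_r\ge2r-2$, then the top-dimensional coefficients give the lower bound
$$
b_\lambda(M)\;\ge\;\sum_{|\mu|=n-1}g_{\lambda\mu}\,b_\mu(M)\;\ge\;0.
$$
\item For fixed $\lambda_1,\ldots,\lambda_{r-1}$, the numbers $b_{(\lambda_1,\ldots,\lambda_{r-1},i)}(M)$ with $2r-2\le i\le\lambda_{r-1}$ form a log-concave sequence with no internal zeros.
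\end{enumerate}
\end{headthm}

For fixed $r$, the number of partitions in the range of sizes allowed by (ii) grows like $n^{r-1}$, and (i) covers all but $O(n^{r-2})$ of them.
This is the regime in which polymatroids appear, since the multisymmetric lifts of a polymatroid have fixed rank while their ground sets grow with the cage.
Part (iv) compares coefficients of different dimensions, in the spirit of the Lorentzian property observed at the end of \cite{CMS25}.
To our knowledge, (iii) and (iv) are new even for realizable matroids.

We do not prove Conjecture~\ref{conj} in full.
It remains open for the partitions not covered by (i), and Example~\ref{ex} shows that the termwise positivity behind our proof fails for some of them.

The defect roots are not the Chern roots of a nef bundle.
The main idea is that they become part of one after adding enough copies of the roots of $M$.
This bundle comes from a Dilworth truncation, and the copies are supplied by the columns of $\lambda$ of full length.

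\section{Proofs of our results}

We write $A(Z)$ for the real Chow ring of a smooth projective toric variety $Z$.
The continuous piecewise polynomial functions on the fan of $Z$ form its Stanley--Reisner ring, and $A(Z)$ is the quotient by the global linear functions.
Convex piecewise linear functions give the nef classes.
For a permutation $\sigma$ of $[n]$, let $\varphi_\sigma$ be the restriction of a piecewise polynomial $\varphi$ to the chamber $t_{\sigma(1)}\ge\cdots\ge t_{\sigma(n)}$ of the braid fan.
The localization formula \cite{Bri97} says that
\begin{equation}
\label{eq_loc}
\int_X\varphi\;=\;\bigg[\sum_\sigma\frac{\varphi_\sigma}{\prod_{i=1}^{n-1}(t_{\sigma(i)}-t_{\sigma(i+1)})}\bigg]_{t=0},
\end{equation}
where the sum in brackets is a polynomial.

\begin{remark}
\label{rem_class}
For a basis $B$ of $M$, let $C_B$ be the cone spanned by $P(M)-\ee_B$, and let $\Hilb(C_B)$ be the rational generating function of its lattice points in variables $T_1,\ldots,T_n$.
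Let $\mathcal S$ be the tautological subbundle on $\Gr(r,n)$.
By the definition in \cite{FS12} and localization, $y(M)$ is characterized by
$$
\chi\big(y(M)\cdot f(\mathcal S^\vee)\big)\;=\;\Big[\sum_B f(T_e\mid e\in B)\,\Hilb(C_B)\Big]_{T=1}
$$
for all symmetric Laurent polynomials $f$ in $r$ variables; the sum is a Laurent polynomial.
Put $G_\lambda(x)=(-1)^{|\lambda|}G_\lambda^+(-x)$.
This is the stable Grothendieck polynomial in $r$ variables (see \cite{IN13} for the determinantal formula).
The basis dual to $\{[\OO_{X_\lambda}]\}$ consists of the opposite Schubert classes twisted by $\OO(-1)$ \cite[\S8]{Buc02}.
Hence the coefficient of $[\OO_{X_\lambda}]$ in $y(M)$ equals
\begin{equation}
\label{eq_coeff}
\Big[\sum_B G_\lambda(1-T_e^{-1}\mid e\in B)\prod_{e\in B}T_e^{-1}\cdot\Hilb(C_B)\Big]_{T=1}.
\end{equation}
This expression vanishes when $\lambda_1>n-r$, and we set $b_\lambda(M)=0$ in that case.
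\end{remark}

Our first step converts \eqref{eq_coeff} into an intersection number.
The substitution used is the one behind the exceptional Riemann--Roch formula of Berget, Eur, Spink, and Tseng \cite{BEST23}.
We apply it on the nested set fan \cite{FS05,Pos09} of the connected subsets of $M$.

\begin{proposition}
\label{prop_formula}
If $M$ is connected and $r\ge2$, then $b_\lambda(M)=\int_XG_\lambda^+(x)\prod_{l=1}^{r-1}(1+\nu_l)$.
\end{proposition}

\begin{proof}
To a permutation $\sigma$ we attach a rooted tree $\tau(\sigma)$ on $[n]$.
Its root is $\sigma(n)$, and its branches are the trees attached in the same way to the components of $M\setminus\sigma(n)$ with their induced orders.
By induction, the permutations with a given tree $\tau$ are exactly those listing each vertex before its parent.
Their chambers therefore subdivide the unimodular cone defined by $t_a\ge t_b$ for all edges $a\to b$ from a child $a$ to its parent $b$.

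Let $b=\sigma(i)$ have $m_b$ children in $\tau=\tau(\sigma)$, and put $S_i=\{\sigma(1),\ldots,\sigma(i)\}$.
Again by induction, $b$ and its descendants form the component of $M|S_i$ containing $b$, and the children of $b$ correspond to the components of $M|S_{i-1}$ inside it.
Thus $\comp(S_i)-\comp(S_{i-1})=1-m_b$.
Since $M$ has no loops, $\rk(S_i)-\rk(S_{i-1})$ is $1$ if $m_b=0$ and is $0$ otherwise.
So the greedy basis of $\sigma$ is the set $B_\tau$ of leaves of $\tau$, and $\rk-\comp$ is nondecreasing.
On the cone of $\tau$, the roots $x$ are the $t_e$ with $e\in B_\tau$, and the defect roots are the $t_b$ with $b\notin B_\tau$, repeated $m_b-1$ times.

When a cone is subdivided, the generating function of its polar cone is the sum of those of the polars of the maximal pieces \cite{Bri88}.
Applied to the normal cone of $P(M)$ at $B$, this gives
$$
\Hilb(C_B)\;=\;\sum_{\tau\,:\,B_\tau=B}\ \prod_{a\to b}\frac1{1-T_b/T_a}.
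$$
Applied to the cone of $\tau$, it gives, after taking lowest order terms at $T=1$,
\begin{equation}
\label{eq_tree}
\prod_{a\to b}\frac1{t_a-t_b}\;=\;\sum_{\tau(\sigma)=\tau}\ \prod_{i=1}^{n-1}\frac1{t_{\sigma(i)}-t_{\sigma(i+1)}}.
\end{equation}
Substitute $T_e=(1-t_e)^{-1}$ in \eqref{eq_coeff}, so that $1-T_b/T_a=(t_a-t_b)/(1-t_b)$.
Dividing by $\prod_{e\in[n]}(1-t_e)$ does not change the value at $t=0$, so \eqref{eq_coeff} equals
$$
\bigg[\sum_\tau\frac{G_\lambda(t_e\mid e\in B_\tau)\prod_{b\notin B_\tau}(1-t_b)^{m_b-1}}{\prod_{a\to b}(t_a-t_b)}\bigg]_{t=0}.
$$
By \eqref{eq_tree} and \eqref{eq_loc}, this is $\int_XG_\lambda(x)\prod_l(1-\nu_l)$.
The claim follows because $\dim X=\dim P(M)=n-1$.
\end{proof}

Next we recall the combinatorial substitute for a globally generated toric vector bundle.

\begin{definition}
Let $Z$ be a smooth projective toric variety.
A \emph{matroidal bundle} $\cE$ of rank $p$ on $Z$ consists of a matroid of rank $p$ and an integral linear weight $\varphi_e$ for each element $e$, such that every cone of the fan of $Z$ has a basis that is of maximal weight at all of its points.
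The weights of the elements of a maximal basis are the \emph{roots} of $\cE$.
Their elementary symmetric functions are piecewise polynomial and define the classes $c_i(\cE)\in A^i(Z)$.
\end{definition}

Matroidal bundles are closed under direct sums and toric pullbacks.
A nef line bundle is given by a maximum of integral linear functions, so it is a matroidal bundle of rank one.
Replacing each element by parallel copies shows that matroidal bundles can be twisted by nef line bundles.
We use the following theorem, written in our sign convention.

\begin{theorem}[{Larson -- Partida \cite[Theorem 1.4]{LP26}}]
\label{thm_LP}
Let $\cE$ be a matroidal bundle of rank $p\ge1$ on $Z$, and let $h$ be an ample real divisor class.
Then the ring
$$
A(Z)[\zeta]\Big/\Big(\sum_{i=0}^p(-1)^ic_i(\cE)\,\zeta^{p-i}\Big),
$$
whose top degree is $\dim Z+p-1$, satisfies the hard Lefschetz theorem with respect to $\zeta+h$.
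\end{theorem}

From now until the proof of Theorem~\ref{thmA}, we assume that $M$ is connected with $r\ge2$, and we set $k=2r-2$.

The following matroid is a multi-copy version of the diagonal Dilworth truncation of Berget and Fink \cite{BF24}.

\begin{definition}
For $A\subseteq[n]\times[k]$, let $A_a=\{e\mid(e,a)\in A\}$ and $\overline A=A_1\cup\cdots\cup A_k$.
The function
$$
\rho(A)\;=\;\rk(\overline A)+\sum_{a=1}^k\rk(A_a)
$$
is the rank function of a polymatroid in which every element has rank two.
Let $D$ be its Dilworth truncation \cite[Chapter 48]{Sch03}.
This is the matroid on $[n]\times[k]$ in which $\rk_D(A)$ is the minimum of $\sum_i(\rho(A^i)-1)$ over all partitions of $A$ into nonempty blocks $A^i$.
\end{definition}

\begin{lemma}
\label{lem_dilworth}
If $A_a=\overline A$ for at least $r-1$ indices $a$, then
$$
\rk_D(A)\;=\;\sum_{a=1}^k\rk(A_a)+\rk(\overline A)-\comp(\overline A).
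$$
\end{lemma}

\begin{proof}
We may assume that $S=\overline A$ is nonempty.
Partitioning $A$ according to the components of $M|S$ gives the inequality $\le$.
For the converse, take any partition $\{A^i\}$ and put $\varepsilon_a=\sum_i\rk(A^i_a)-\rk(A_a)\ge0$.
We must show that
$$
\sum_a\varepsilon_a+\sum_i\big(\rk(\overline{A^i})-1\big)\;\ge\;\rk(S)-\comp(S).
$$
All the summands on the left are nonnegative.
If $\varepsilon_a\ge1$ for every $a$ with $A_a=S$, then the first sum is at least $r-1$, and we are done.
Otherwise, choose $a$ with $A_a=S$ and $\varepsilon_a=0$.
The sets $A_a^i$ partition $S$ and their ranks add up to $\rk(S)$, so each of them is a union of components of $M|S$.
Hence at most $\comp(S)$ of them are nonempty.
Keeping only those blocks, the second sum is at least $\sum_{A^i_a\ne\varnothing}(\rk(A_a^i)-1)\ge\rk(S)-\comp(S)$.
\end{proof}

Place the fan of $\PP^{k-1}$ in $\{u\in\RR^k\mid u_k=0\}$, so that the hyperplane class is $z=\max_au_a$.
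Choose a smooth projective toric modification $\widetilde X\to X\times\PP^{k-1}$ whose fan refines the arrangement of all hyperplanes $t_e+u_a=t_{e'}+u_{a'}$.
The matroid $D$ with the weights $t_e+u_a$ is a matroidal bundle $\cD$ on $\widetilde X$.
It has rank $kr+r-1$ by Lemma~\ref{lem_dilworth}.
The next proposition is the key step.

\begin{proposition}
\label{prop_key}
In $A(\widetilde X)$, we have
$$
z^{r-2}\,\ctop(\cD)\;=\;z^{r-2}\,(x_1\cdots x_r)^k\,\prod_{l=1}^{r-1}(\nu_l+z).
$$
Consequently, for every $j\ge0$, the pushforward of $z^{r-2+j}\ctop(\cD)$ to $X$ is $(x_1\cdots x_r)^ke_j(\nu)$.
\end{proposition}

\begin{proof}
Let $U$ be the subfan on which $\max_au_a$ is attained at least $r-1$ times.
For $(t,u)\in U$ and $\theta\in\RR$, the set $A=\{(e,a)\mid t_e+u_a\ge\theta\}$ satisfies the hypothesis of Lemma~\ref{lem_dilworth}, and $\overline A=\{e\mid t_e\ge\theta-z\}$.
By the greedy algorithm, exactly $\rk_D(A)$ roots of $\cD$ are at least $\theta$.
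So the lemma says that the roots of $\cD$ on $U$ are the $x_i+u_a$ together with the $\nu_l+z$.
Therefore the piecewise polynomial
$$
\psi\;=\;\ctop(\cD)-\prod_{i,a}(x_i+u_a)\prod_l(\nu_l+z)
$$
vanishes on $U$.
Thus $\psi$ lies in the ideal generated by the squarefree Stanley--Reisner monomials $m_\gamma$ of the cones $\gamma\notin U$.

Fix such a cone, and let $J$ be the set of indices $a$ with $u_a=z$ on $\gamma$.
Then $|J|\le r-2$.
On each maximal cone containing $\gamma$, we have $z=u_a$ for some $a\in J$.
Hence $m_\gamma\prod_{a\in J}(z-u_a)$ is identically zero.
The global linear functions $u_a$ vanish in $A(\widetilde X)$, so $z^{r-2}m_\gamma=0$ there.
This proves the first claim.
For the second, take the coefficient of $z^{k-1}=z^{2r-3}$.
\end{proof}

We now realize $G^+_\lambda$ by top Chern classes on a toric variety.
The construction is the abelianization, in the sense of Ellingsrud and Str\o mme \cite{ES89}, of a resolution of a Schubert variety.
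We begin with a form of Lenart's rule \cite{Len00}.

\begin{lemma}
\label{lem_lenart}
The coefficient $g_{\lambda\mu}$ is the number of chains of partitions $\lambda=\mu^{(1)}\subseteq\cdots\subseteq\mu^{(r)}=\mu$ in which $\mu^{(j+1)}/\mu^{(j)}$ is a vertical strip contained in rows $r-j+1,\ldots,r$.
\end{lemma}

\begin{proof}
The numerator of $G^+_\lambda$ is the antisymmetrization of $\prod_ix_i^{\lambda_i+r-i}\cdot\prod_{j=1}^{r-1}\prod_{i>r-j}(1+x_i)$.
Expand the factors in the order $j=1,2,\ldots$.
A term that ceases to be a partition at step $j$ has two equal adjacent exponents among those of $x_{r-j},\ldots,x_r$.
The remaining factors are symmetric in these variables, so this term contributes zero.
\end{proof}

\begin{definition}
\label{def_tower}
Let $\kappa$ be a partition in the $r\times(n-r)$ rectangle, and let $\widehat\kappa=(n-r-\kappa_r,\ldots,n-r-\kappa_1)$ be its complement.
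Put $\beta_i=\widehat\kappa_i-\widehat\kappa_{i+1}$, with $\widehat\kappa_{r+1}=0$.
Start with a point $Y_0$ and $F_0=0$.
For $1\le i\le r$, let $Y_i$ be the $i$-fold fiber product over $Y_{i-1}$ of the bundle of rank one quotients of $F_{i-1}\oplus\OO^{\beta_i+1}$.
Let $w_{i1},\ldots,w_{ii}$ be the tautological classes, and let $F_i=\bigoplus_j\OO(w_{ij})$.
We set
$$
Y_\kappa=Y_r,\qquad\cF=F_1\oplus\cdots\oplus F_{r-1},\qquad W=\mathfrak S_1\times\cdots\times\mathfrak S_r,\qquad\Delta=\prod_{i=1}^r\prod_{j<l}(w_{ij}-w_{il}),
$$
and $\delta=\deg\Delta$.
For a smooth projective toric variety $V$, define $\langle\,\cdot\,\rangle\colon A(V\times Y_\kappa)\to A(V)$ by
$$
\langle\gamma\rangle\;=\;\frac{(-1)^\delta}{|W|}\,\mathrm{pr}_{V*}(\Delta^2\gamma).
$$
\end{definition}

\begin{remark}
\label{rem_tower}
The variety $Y_\kappa$ is smooth, projective, and toric, of dimension $2\delta+|\widehat\kappa|$.
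Its Chow ring is generated by the nef classes $w_{ij}$, subject to the relations $w_{ij}^{\beta_i+1}\prod_l(w_{ij}-w_{i-1,l})=0$.
In particular, $\sum w_{ij}$ is ample.
The group $W$ acts on $A(Y_\kappa)$ by permuting second indices.
It preserves the degree map, because it fixes the point class $\prod w_{ij}^{i-1+\beta_i}$.
\end{remark}

Let $\cQ$ be the matroidal bundle on $X$ given by the dual matroid of $M$ with the weights $-t_e$.
Its roots $q_1,\ldots,q_{n-r}$ are the $-t_e$ with $e$ outside the greedy basis of $M$.
Thus $\prod_i(1-x_i)\prod_a(1+q_a)=1$ in $A(X)$, and so $s_{\mu'}(q)=s_\mu(x)$ for all $\mu$.

\begin{lemma}
\label{lem_tower}
For $m\ge0$ and $0\le i\le\kappa_{r-1}-\kappa_r$, we have
$$
\big\langle\ctop(\cQ\otimes F_r)\;c_m(\cF)\;w_{11}^i\big\rangle\;=\;\sum_{|\mu|=|\kappa|+i+m}g_{\kappa+i\ee_r,\,\mu}\;s_\mu(x)\quad\text{in }A(X).
$$
\end{lemma}

\begin{proof}
Let $\pi\colon Y_j\to Y_{j-1}$ be the projection, and let $\Delta_j$ be the Vandermonde product in $w_{j1},\ldots,w_{jj}$.
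On each factor of the fiber product, the $p$-th power of the tautological class pushes forward to the complete symmetric polynomial $h_{p-j-\beta_j+1}(F_{j-1})$.
Let $\eta$ be a partition with at most $j$ parts.
Writing $\Delta_j^2s_\eta(F_j)$ as a product of two alternants, we get
$$
\pi_*\big(\Delta_j^2\,s_\eta(F_j)\big)\;=\;(-1)^{\binom j2}\,j!\;\det\big(h_{\eta_a-\beta_j-a+b}(F_{j-1})\big)_{1\le a,b\le j}.
$$
If $\eta_j<\beta_j$, the last row of this determinant is zero.
If $\eta_j>\beta_j$, the determinant is a Schur polynomial with $j$ rows in $j-1$ variables, so it is also zero.
If $\eta_j=\beta_j$, it equals $s_{(\eta_1-\beta_j,\ldots,\eta_{j-1}-\beta_j)}(F_{j-1})$.

The dual Cauchy identity gives $\ctop(\cQ\otimes F_r)=\sum_\mu s_\mu(x)\,s_{\widehat\mu}(F_r)$, with $\mu$ in the $r\times(n-r)$ rectangle.
Push forward down the tower, multiplying by the total Chern class $c(F_j)$ at each stage $j<r$ by the Pieri rule.
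We find that $\langle s_{\widehat\mu}(F_r)\,c(\cF)\,w_{11}^i\rangle$ counts the chains of partitions $\widehat\mu=\eta^{(r)}\subseteq\cdots\subseteq\eta^{(1)}=\widehat\kappa-i\ee_1$ in which $\eta^{(j)}/\eta^{(j+1)}$ is a vertical strip in the first $j$ rows.
Their complements are the chains of Lemma~\ref{lem_lenart}.
\end{proof}

The next proposition is our source of positivity.
Its proof is the argument of Bloch and Gieseker \cite{BG71}, which underlies \cite{FL83} and \cite{RT23}, carried out on $W$-anti-invariant classes.
The positivity of Schur classes in this combinatorial setting is due to Larson and Stapledon \cite{LS26}; we prove the version that we need.

\begin{proposition}
\label{prop_hodge}
Let $Z=V\times Y_\kappa$, with $V$ a smooth projective toric variety.
Let $\cE$ be a matroidal bundle of rank $p\ge1$ on $Z$ with $W$-invariant Chern classes, and let $\ell_1,\ell_2$ be $W$-invariant classes of nef line bundles.
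Suppose that $d=\dim Z-2\delta-p\ge0$.
Then the numbers
$$
N_i\;=\;\int_V\big\langle\ctop(\cE)\,\ell_1^i\,\ell_2^{d-i}\big\rangle,\qquad0\le i\le d,
$$
form a nonnegative log-concave sequence with no internal zeros.
\end{proposition}

\begin{proof}
Let $A_-\subseteq A(Z)$ be the subspace on which $W$ acts by the sign character.
The Poincar\'e pairing is nondegenerate on $A_-$.
Since $A(Z)$ is an equivariant quotient of the polynomial ring $A(V)[w_{ij}]$, every element of $A_-$ is a multiple of $\Delta$.
The proof of Lemma~\ref{lem_tower} gives $\langle s_{\widehat\kappa}(F_r)\rangle=1$, so $\Delta\ne0$.
Hence $A_-$ vanishes in degrees below $\delta$ and is spanned by $\Delta$ in degree $\delta$.
Fix a $W$-invariant ample class $h$.

Let $\epsilon\in\{0,1\}$, and let $\cE'$ be any matroidal bundle with $W$-invariant Chern classes and rank $p'=\dim Z-2\delta-2\epsilon\ge1$.
For $s>0$, put $C_s=\sum_ic_i(\cE')(sh)^{p'-i}$.
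We claim that the form
$$
Q_s(\alpha,\alpha')\;=\;(-1)^\delta\int_Z\alpha\,\alpha'\,C_s
$$
on $A_-^{\delta+\epsilon}$ is nondegenerate and has exactly one positive eigenvalue.

If $\alpha$ lies in the kernel of $Q_s$, then $\alpha C_s\in A_-$ pairs to zero with $A_-$, so $\alpha C_s=0$.
Dividing the relation of Theorem~\ref{thm_LP} for $\cE'$ by $\zeta+sh$, we get a monic polynomial $H(\zeta)$ of degree $p'-1$ with $(\zeta+sh)H=\pm C_s$ in the ring of that theorem.
Thus $(\zeta+sh)\alpha H=0$.
The element $\alpha H$ has degree $\delta+\epsilon+p'-1$, and the top degree of the ring is $2(\delta+\epsilon+p'-1)+1$.
Hard Lefschetz gives $\alpha H=0$.
The ring is free over $A(Z)$ on $1,\zeta,\ldots,\zeta^{p'-1}$, so $\alpha=0$.

It follows that the signature of $Q_s$ does not depend on $s$.
As $s\to\infty$, the form $s^{-p'}Q_s$ tends to $(-1)^\delta\int_Z\alpha\alpha'h^{p'}$.
The Lefschetz decomposition of $A(Z)$ with respect to $h$ is $W$-equivariant.
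So $\Delta$ is primitive, and $A_-^{\delta+1}$ is the orthogonal sum of $\RR h\Delta$ and a space of primitive classes.
By the Hodge--Riemann relations on $Z$, the limit form is positive on $h^\epsilon\Delta$ and negative definite on its orthogonal complement.
This proves the claim.

Let $N_i(s)$ be obtained from $N_i$ by adding $sh$ to $\ell_1$, to $\ell_2$, and to every root of $\cE$.
The claim with $\epsilon=0$ and $\cE'=\cE\oplus\OO(\ell_1)^{i}\oplus\OO(\ell_2)^{d-i}$ gives $N_i(s)>0$.
For $0<i<d$, take $\epsilon=1$ and $\cE'=\cE\oplus\OO(\ell_1)^{i-1}\oplus\OO(\ell_2)^{d-i-1}$.
The Gram matrix of $\Delta(\ell_1+sh)$ and $\Delta(\ell_2+sh)$ is then not positive definite, which gives $N_i(s)^2\ge N_{i-1}(s)N_{i+1}(s)$.
Therefore $N_j(s)^{l-i}\ge N_i(s)^{l-j}N_l(s)^{j-i}$ for all $i<j<l$.
Letting $s\to0$ finishes the proof.
\end{proof}

We can now assemble the proof of the main theorem.

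\begin{proof}[Proof of Theorem~\ref{thmA}]
We treat (i) last.
In the other parts, $M$ is connected, $r\ge2$, and $k=2r-2$.
We write $(k^r)$ for the partition with $r$ parts equal to $k$, and note that
\begin{equation}
\label{eq_shift}
G^+_{\kappa+(k^r)}=(x_1\cdots x_r)^k\,G^+_\kappa\qquad\text{and}\qquad s_{\kappa+(k^r)}=(x_1\cdots x_r)^k\,s_\kappa.
\end{equation}

\smallskip
(ii) The formula is Proposition~\ref{prop_formula}.
The terms of $G^+_\lambda$ have degrees between $|\lambda|$ and $|\lambda|+\binom r2$, and there are $r-1$ defect roots.
This gives the vanishing statement.

\smallskip
(iii) By (ii), we have
\begin{equation}
\label{eq_terms}
b_\lambda(M)\;=\;\sum_{j=0}^{r-1}\ \sum_{|\mu|=n-1-j}g_{\lambda\mu}\int_Xs_\mu(x)\,e_j(\nu),
\end{equation}
and $b_\mu(M)=\int_Xs_\mu(x)$ when $|\mu|=n-1$.
So it suffices to show that every integral in \eqref{eq_terms} with $g_{\lambda\mu}\ne0$ is nonnegative.
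By Lemma~\ref{lem_lenart}, such a $\mu$ has $\mu_1=\lambda_1$ and $\mu_r\ge k$.
Put $\kappa=\mu-(k^r)$ and consider
$$
\cE\;=\;(\cQ\otimes F_r)\oplus\cD\oplus\OO(z)^{r-2+j}\qquad\text{on }Z=\widetilde X\times Y_\kappa.
$$
This is a matroidal bundle with $W$-invariant Chern classes, and its rank is $\dim Z-2\delta$.
By Lemma~\ref{lem_tower}, Proposition~\ref{prop_key}, and \eqref{eq_shift},
$$
\int_{\widetilde X}\langle\ctop(\cE)\rangle\;=\;\int_{\widetilde X}s_\kappa(x)\,z^{r-2+j}\,\ctop(\cD)\;=\;\int_Xs_\mu(x)\,e_j(\nu).
$$
This number is nonnegative by Proposition~\ref{prop_hodge}.

\smallskip
(iv) Let $\lambda=(\lambda_1,\ldots,\lambda_{r-1},k)$, let $\kappa=\lambda-(k^r)$, and let $d=n-1-|\lambda|$.
By (ii), $b_{\lambda+i\ee_r}(M)=0$ for $i>d$, so we may assume that $d\ge0$.
Let $f=\binom r2$ be the rank of $\cF$, and let $z'$ be the hyperplane class of $\PP^f$.
Let $V\to\widetilde X\times\PP^f$ be the bundle of rank one quotients of $\OO(z)\oplus\OO(z')$.
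Its tautological class $\xi$ is nef, and $\xi^{a+1}$ pushes forward to $\sum_{j+m=a}z^j(z')^m$.
Consider
$$
\cE\;=\;(\cQ\otimes F_r)\oplus\cD\oplus\OO(z)^{r-2}\oplus\big(\cF\otimes\OO(z')\big)\oplus\OO(\xi)\qquad\text{on }Z=V\times Y_\kappa.
$$
This is a matroidal bundle with $W$-invariant Chern classes, and its rank is $\dim Z-2\delta-d$.
The class $(z')^m\ctop(\cF\otimes\OO(z'))$ pushes forward along $\PP^f$ to $c_m(\cF)$.
Hence, for $0\le i\le\min(d,\lambda_{r-1}-k)$, Proposition~\ref{prop_key} gives
$$
\int_V\big\langle\ctop(\cE)\,w_{11}^i\,\xi^{d-i}\big\rangle\;=\;\sum_{j+m=d-i}\int_X(x_1\cdots x_r)^k\,e_j(\nu)\,\big\langle\ctop(\cQ\otimes F_r)\,c_m(\cF)\,w_{11}^i\big\rangle.
$$
By Lemma~\ref{lem_tower}, \eqref{eq_shift}, and (ii), the right-hand side is $b_{\lambda+i\ee_r}(M)$.
The classes $w_{11}$ and $\xi$ are nef and $W$-invariant, so Proposition~\ref{prop_hodge} applies.

\smallskip
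(i) If $M$ is connected and $r\le1$, then $y(M)$ is the fundamental class of $\Gr(r,n)$, and the claim is clear.
If $M$ is connected and $r\ge2$, it follows from (iii).
Suppose that $M=M_1\oplus M_2$ with ranks $r_1$ and $r_2$, and write $\lambda=\kappa+(k^r)$ with $k=2r-2$.
Buch's coproduct formula \cite[\S6]{Buc02} states that
$$
G^+_\kappa(x',x'')\;=\;\sum_{\alpha,\beta}d^\kappa_{\alpha\beta}\,G^+_\alpha(x')\,G^+_\beta(x'')\qquad\text{with }d^\kappa_{\alpha\beta}\ge0,
$$
where $x'$ and $x''$ consist of $r_1$ and $r_2$ variables, and $\alpha$ and $\beta$ have at most $r_1$ and $r_2$ parts.
Since $P(M)=P(M_1)\times P(M_2)$, formulas \eqref{eq_coeff} and \eqref{eq_shift} yield
$$
b_\lambda(M)\;=\;\sum_{\alpha,\beta}d^\kappa_{\alpha\beta}\;b_{\alpha+(k^{r_1})}(M_1)\;b_{\beta+(k^{r_2})}(M_2).
$$
As $k\ge2r_1-2$ and $k\ge2r_2-2$, this is nonnegative by induction on $n$.
Finally, the isomorphism $\Gr(r,n)\cong\Gr(n-r,n)$ sends $y(M)$ to the class of the dual matroid and $[\OO_{X_\lambda}]$ to $[\OO_{X_{\lambda'}}]$.
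This gives the dual statement.
\end{proof}

We close with an example, which also marks the limit of the method.

\begin{example}
\label{ex}
Let $M=U_{2,n}$ with $n\ge4$.
Here $x_1$, $x_2$, and $\nu_1$ are the three largest coordinates of $t$.
We have $G^+_{(a,b)}=s_{(a,b)}+s_{(a,b+1)}$, where the last term is omitted if $a=b$.
For $a\ge b\ge1$, one computes
$$
\int_Xs_{(a,b)}(x)=a-b+1\ \text{ if }a+b=n-1,\qquad\int_Xs_{(a,b)}(x)\,\nu_1=a-b+1\ \text{ if }a+b=n-2.
$$
For $n=9$, the coefficients of $(4,2)$, $(4,3)$, and $(4,4)$ are therefore $2$, $3$, and $1$, in agreement with Theorem~\ref{thmA}(iv).

On the other hand, $\int_Xs_{(n-2,0)}(x)\,\nu_1=-1$.
So the terms of \eqref{eq_terms} can be negative when $\lambda_r$ is small.
For $n=5$, for instance, we get
$$
y(U_{2,5})\;=\;3[\OO_{X_{(3,1)}}]+[\OO_{X_{(2,2)}}]-3[\OO_{X_{(2,1)}}]-2[\OO_{X_{(3,0)}}]+2[\OO_{X_{(2,0)}}],
$$
where $b_{(3,0)}=3-1$ has the predicted sign only after a cancellation.
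A proof of Conjecture~\ref{conj} for the remaining partitions will have to account for such cancellations.
\end{example}

\end{document}
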